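\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cV}{\mathcal{V}}

\title{A Short Proof of Comparison for Unbounded Viscosity Solutions of Hybrid Control Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the comparison theorem of Barles, Dharmatti and Ramaswamy for the quasivariational inequality of a hybrid control system with unbounded costs. One explicit barrier controls the behaviour at infinity, and one quadratic test function handles the boundaries of the jump sets. In infinite horizon the proof also reaches the optimal growth rate. With a different barrier it applies in finite horizon, on the whole time interval at once. Two examples show that two conditions used tacitly in the original proofs cannot be dropped when the state space has infinitely many components.
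\end{abstract}

\noindent{\bf Key words.} hybrid control, viscosity solution, quasivariational inequality, comparison principle

\smallskip
\noindent{\bf AMS subject classifications.} 34H05, 49L20, 49L25

\section{Introduction}

A hybrid control system combines a controlled differential equation with discrete decisions. In the model of Branicky, Borkar and Mitter \cite{BBM}, the state moves in one of countably many Euclidean domains. It must jump when it reaches a set $A$, it may jump while it is in a set $C$, and each jump has a positive cost. Dynamic programming leads to a quasivariational inequality (QVI) for the value function.

In \cite{DR}, Dharmatti and Ramaswamy proved uniqueness of the viscosity solution of the QVI for bounded costs. In \cite{BDR}, Barles, Dharmatti and Ramaswamy treated unbounded costs. Their main result \cite[Theorem 4.1]{BDR} compares semicontinuous sub and supersolutions whose exponential growth rate is less than $\la/F$, where $\la$ is the discount factor and $F$ bounds the speed. They divide the unknown by a weight, derive a new QVI with three modified operators, and estimate the new Hamiltonian, which depends on the unknown. On $\pa A$ and $\pa C$ they use the distance function and two parameters sent to their limits at coupled rates, following \cite{Ba}. In finite horizon \cite[Theorem 5.1]{BDR} they cut time into short intervals and compare on three regions in turn, using an auxiliary variational inequality and two families of barriers.

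In this paper we work directly with the given QVI. We show that
\[
w=(1-\eps)u_1-u_2-\eps\chi\le0,
\]
where $u_1$ is the subsolution, $u_2$ is the supersolution and $\chi$ is a multiple of $\cosh(\la|x|/F)$. No equation is transformed, and the critical rate $\la/F$ is included. On the boundary of a jump set, the only test functions needed are multiples of the squared distance to one point. In finite horizon one barrier replaces the time subdivision, the three regions and the auxiliary inequality. We use nothing from viscosity theory except the definition.

The ingredients have the following origins. The factor $1-\eps$, the choice of an almost maximal component and the standard doubling of variables \cite{CIL} are as in \cite{BDR}. Perturbing towards a strict subsolution, here $-\chi$, is the method of K.~Ishii \cite{Is} for impulse control; see also Seydel \cite{Se}. Those problems have no autonomous jump set, and we do not need the usual preliminary lemma that the perturbed function is a strict viscosity subsolution. Tangent balls are a classical tool for Dirichlet problems. Barriers that blow up at the edge of their domain were used in \cite{Ley,BBL}, and for hybrid systems in \cite{BDR}.

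Two conditions are used in the proofs of \cite{BDR} without appearing in the statements. In infinite horizon, the weighted subsolution is taken to be bounded uniformly over the components. In finite horizon, the obstacle $Nu_2$ is taken to be lower semicontinuous. Both are automatic for finitely many components. We make them explicit, and show in Remarks \ref{rem:bdd} and \ref{rem:lsc} that comparison fails if they are simply omitted. All references to \cite{BDR} are to its arXiv version.

Section 2 contains the assumptions, the definition of a solution and an elementary penalization lemma. The main theorem is proved in Section 3, and the time dependent problem is treated in Section 4.

\section{Preliminaries}

The state space $\Om$ is the disjoint union of finitely or countably many sets $\Om_i\subset\R^{d_i}$, which we call components. Thus a convergent sequence eventually stays in one component. We write $|x|$ for the Euclidean norm in the component of $x$. Our $\Om_i$ is the set $\overline{\Om_i}$ of \cite{BDR}. The autonomous jump set $A$, the controlled jump set $C$ and the nonempty destination set $D$ are unions of subsets $A_i,C_i,D_i$ of $\Om_i$. Boundaries $\pa$ and interiors ${}^\circ$ are taken in $\R^{d_i}$.

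Between jumps the state follows $\dot X=f(X,a)$, with $a\in U$, at running cost $K(X,a)$. From $x\in A$ it jumps to $g(x,v)$, with $v\in\cV$, at cost $C_a(x,v)$. From $x\in C$ it may jump to any $x'\in D$ at cost $C_c(x,x')$. Costs are discounted at rate $\la>0$. The following assumptions carry the labels of \cite{BDR}; we have left out the parts that we do not need.

\begin{description}
\item[(A1)] Each $\Om_i$ is the closure of an open set.
\item[(A2)] The sets $A_i,C_i,D_i$ are closed, $\pa A_i$ and $\pa C_i$ are $C^2$, and $\pa\Om_i\subset\pa A_i$. There is $R>0$ such that $|x|<R$ on $D$.
\item[(A3)] The map $g:A\times\cV\to D$ is continuous.
\item[(A4)] The field $f$ is continuous and $L$-Lipschitz in $x$, and $|f|\le F$ for some $F>0$.
\item[(A5)] We have $f(z,a)\cdot\zeta(z)\le-2\xi_0<0$ for all $z\in\pa A\cup\pa C$ and $a\in U$, where $\zeta$ is the unit normal pointing out of $A$, respectively $C$.
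\item[(A6)] The sets $A$ and $C$ are disjoint.
\item[(A7)] The spaces $U$ and $\cV$ are compact and metric.
\item[(C1)] The cost $K$ is continuous and nonnegative.
\item[(C2)] The costs $C_a$ and $C_c$ are continuous and at least $C'>0$. Moreover $C_c(x,x')$ is continuous in $x$ uniformly in $x'$.
\end{description}

Put $S=A\cup C$. Near a point $z\in\pa S$, the set $\Om\setminus S^\circ$ lies on the closed side of the $C^2$ hypersurface $\pa S$ towards which $\zeta$ points. A small ball tangent at $z$ from the other side therefore meets this set only at $z$. That is, for small $\rho>0$ and $b=z-\rho\zeta(z)$,
\begin{equation}\label{ball}
|x-b|>\rho\qquad\text{for all }x\in\Om_i\setminus S^\circ,\ x\ne z,
\end{equation}
where $\Om_i$ is the component of $z$.

For a function $u:\Om\to\R$ that is bounded below, set
\begin{align*}
Mu(x)&=\inf_{v\in\cV}\{u(g(x,v))+C_a(x,v)\},\\
Nu(x)&=\inf_{x'\in D}\{u(x')+C_c(x,x')\},\\
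H(x,p)&=\max_{a\in U}\{-K(x,a)-f(x,a)\cdot p\}.
\end{align*}
This $H$ is $\la$ times the Hamiltonian of \cite{BDR}. The quasivariational inequality is
\begin{equation}\tag{QVI}
\begin{cases}
u-Mu=0&\text{in }A,\\
\max\{u-Nu,\ \la u+H(x,\nabla u)\}=0&\text{in }C,\\
\la u+H(x,\nabla u)=0&\text{in }\Om\setminus S.
\end{cases}
\end{equation}
We write $Ju$ for the function on $S$ equal to $Mu$ on $A$ and to $Nu$ on $C$.

As in \cite{BDR}, the conditions on $\pa S$ have the relaxed viscosity meaning. Test functions $\phi$ are $C^1$, and local extrema are relative to $\Om$. A \emph{subsolution} is an upper semicontinuous (u.s.c.) function $u$, bounded below, such that $u\le Ju$ in $S^\circ$ and
\[
\la u(x)+H(x,\nabla\phi(x))\le0
\]
at every local maximum point $x\notin A^\circ$ of $u-\phi$, unless $x\in\pa A$ and $u(x)\le Ju(x)$. A \emph{supersolution} is a lower semicontinuous (l.s.c.) function $u$, bounded below, such that $u\ge Ju$ in $A^\circ$ and
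\[
\la u(x)+H(x,\nabla\phi(x))\ge0
\]
at every local minimum point $x$ of $u-\phi$, unless $x\in S$ and $u(x)\ge Ju(x)$.

The obstacles have the following regularity. If $u$ is u.s.c., then so is $Ju$, being an infimum of u.s.c.\ functions. If $u$ is l.s.c., then so is $Mu$, being the minimum over the compact set $\cV$ of a jointly l.s.c.\ function. Finally, $Nu$ is always continuous, by (C2).

We use penalization in the following familiar form (compare \cite[Section 3]{CIL}). Until Section 4 we only need $P_n=nP$.

\begin{lemma}\label{pen}
On a compact metric space let $\Psi$ be real and u.s.c., and let $P\ge0$ be continuous. Suppose that $\bar q$ is the only maximum point of $\Psi$ on $\{P=0\}$. Let $P_n\ge nP$ be continuous with $P_n(\bar q)=0$, and let $q_n$ maximize $\Psi-P_n$. Then $\Psi(q_n)\ge\Psi(\bar q)$, $q_n\to\bar q$ and $P_n(q_n)\to0$.
\end{lemma}

\begin{proof}
We have $0\le nP(q_n)\le P_n(q_n)\le\Psi(q_n)-\Psi(\bar q)$, and $\Psi$ is bounded above. So every cluster point $q$ of $(q_n)$ satisfies $P(q)=0$ and $\Psi(q)\ge\Psi(\bar q)$, and hence equals $\bar q$. Then $\limsup\Psi(q_n)\le\Psi(\bar q)$, which gives $P_n(q_n)\to0$.
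\end{proof}

\section{Uniqueness - Infinite Horizon Problem}

For $\eta>0$, let $E_\eta$ be the class of semicontinuous functions $u$, bounded below, for which $u(x)e^{-\eta|x|}$ is bounded on $\Om$ and tends to $0$ as $|x|\to\infty$, uniformly in $i$. Theorem 4.1 of \cite{BDR} asserts comparison in $E=\bigcup_{\eta<\la/F}E_\eta$. Since $E\subset E_{\la/F}$, it is contained in the following statement.

\begin{theorem}\label{main}
Under {\rm(A1)--(A7)}, {\rm(C1)} and {\rm(C2)}, every subsolution $u_1\in E_{\la/F}$ and every supersolution $u_2$ of {\rm(QVI)} satisfy $u_1\le u_2$ in $\Om$.
\end{theorem}

The jump inequalities extend to the boundary by the next lemma, which we prove after the theorem.

\begin{lemma}\label{bdry}
Every subsolution satisfies $u_1\le Ju_1$ on $S$. Every supersolution satisfies $u_2\ge Ju_2$ on $A$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
There are three steps. In Step 1 we choose a point where a perturbation of $u_1-u_2$ is almost maximal. In Step 2 we show that $u_2$ cannot satisfy the jump inequality there. In Step 3 the differential inequalities give a contradiction.

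\medskip\noindent{\bf Step 1.} Consider the smooth positive function
\[
\chi(x)=\frac{C'}{2}\,\frac{\cosh(\la|x|/F)}{\cosh(\la R/F)}.
\]
Since $\sinh<\cosh$, and $\chi\le C'/2$ on $D$, we have
\begin{equation}\label{chi}
f(x,a)\cdot\nabla\chi(x)<\la\chi(x),\qquad \chi(x')\le\chi(x)+C'/2,
\end{equation}
the first for all $x$ and $a$, and the second for every jump from $x$ to $x'$. Fix $\eps\in(0,1)$ and put
\[
\mu=1-\eps,\qquad w=\mu u_1-u_2-\eps\chi,\qquad m=\sup w.
\]
It suffices to prove $m\le0$ and let $\eps\to0$. Suppose that $m>0$. Because $u_1\in E_{\la/F}$ and $u_2$ is bounded below, $m$ is finite and $w\to-\infty$ as $|x|\to\infty$. So the u.s.c.\ function $w$ attains its maximum on each component. Choose a component, and a maximum point $z$ of $w$ on it, such that
\begin{equation}\label{z}
w(z)>\max\{0,\ m-\eps C'/2\}.
\end{equation}

\medskip\noindent{\bf Step 2.} Let $x\in S$, and consider any jump from $x$, with destination $x'$ and cost $c\ge C'$. From $w(x')\le m$ and \eqref{chi} we get
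\begin{align*}
\mu\,(u_1(x')+c)&\le u_2(x')+c+m+\eps\chi(x')-\eps c\\
&\le u_2(x')+c+m+\eps\chi(x)-\eps C'/2.
\end{align*}
By Lemma \ref{bdry}, the left side is at least $\mu u_1(x)$. Taking the infimum over all jumps from $x$ gives
\begin{equation}\label{jump}
Ju_2(x)-u_2(x)\ \ge\ w(x)-(m-\eps C'/2)\qquad\text{for }x\in S.
\end{equation}
By \eqref{z}, either $z\notin S$ or $u_2(z)<Ju_2(z)$. In particular $z\notin A$, again by Lemma \ref{bdry}.

\medskip\noindent{\bf Step 3.} Since $A$ is closed and contains each $\pa\Om_i$, some closed ball $B$ centred at $z$ lies in $\Om\setminus A$. Let $(x_n,y_n)$ maximize
\[
\mu u_1(x)-u_2(y)-\eps\chi(x)-|x-z|^2-n|x-y|^2
\]
on $B\times B$. By Lemma \ref{pen}, $x_n,y_n\to z$, $n|x_n-y_n|^2\to0$ and
\[
\liminf\,(\mu u_1(x_n)-u_2(y_n))\ge\mu u_1(z)-u_2(z).
\]
As $u_1$ and $-u_2$ are u.s.c., it follows that $u_1(x_n)\to u_1(z)$ and $u_2(y_n)\to u_2(z)$. Since $S$ is closed and $Nu_2$ is l.s.c., Step 2 shows that for large $n$
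\begin{equation}\label{nojump}
y_n\notin S\quad\text{or}\quad u_2(y_n)<Ju_2(y_n).
\end{equation}
So for large $n$ the differential inequalities hold for $u_1$ at $x_n$ and for $u_2$ at $y_n$. Put $p_n=2n(x_n-y_n)$ and $r_n=\eps\nabla\chi(x_n)+2(x_n-z)$, and let $a_n$ attain the maximum in $H(y_n,p_n)$. Then
\begin{align*}
\la\mu u_1(x_n)&\le\mu K(x_n,a_n)+f(x_n,a_n)\cdot(p_n+r_n),\\
\la u_2(y_n)&\ge K(y_n,a_n)+f(y_n,a_n)\cdot p_n.
\end{align*}
We subtract and let $n\to\infty$. We have $\mu K\le K$, the function $K$ is uniformly continuous on $B\times U$, and
\begin{equation}\label{lip}
|(f(x_n,a_n)-f(y_n,a_n))\cdot p_n|\le2Ln|x_n-y_n|^2\to0.
\end{equation}
Therefore, by \eqref{chi},
\[
\la(\mu u_1(z)-u_2(z))\le\eps\max_{a\in U}f(z,a)\cdot\nabla\chi(z)<\eps\la\chi(z).
\]
This says that $\la w(z)<0$, contrary to \eqref{z}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bdry}]
By the definitions, only points $z\in\pa S$ need attention. Take $b$ and $\rho$ from \eqref{ball} and let $\phi(x)=|x-b|^2-\rho^2$. Since $\nabla\phi(z)=2\rho\zeta(z)$, (A5) gives a compact neighbourhood $Q$ of $z$ in its component such that
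\begin{equation}\label{inward}
f\cdot\nabla\phi\le-\rho\xi_0\qquad\text{on }Q\times U.
\end{equation}

Suppose that $u_1(z)>\ell>Ju_1(z)$ for some number $\ell$. Shrink $Q$ so that $Ju_1<\ell$ on $Q\cap S$. Then $u_1<\ell$ on $Q\cap S^\circ$. Let $x_n$ maximize $u_1-n\phi$ on the compact set $Q\setminus S^\circ$. On this set $\phi$ is nonnegative and vanishes only at $z$, so Lemma \ref{pen} gives $x_n\to z$ and $u_1(x_n)\ge u_1(z)>\ell$.

The values of $u_1$ on $Q\cap S^\circ$ lie below $u_1(x_n)$ by at least $u_1(z)-\ell$, and $n\phi$ is continuous. Hence, for large $n$, the point $x_n$ is a local maximum of $u_1-n\phi$ relative to all of $\Om$. If $x_n\in S$, then $u_1(x_n)>\ell>Ju_1(x_n)$. So the differential inequality holds at $x_n$, and \eqref{inward} yields
\[
\la\ell\le\la u_1(x_n)\le\max_{Q\times U}K-n\rho\xi_0.
\]
This is false for large $n$.

Now suppose that $z\in\pa A$ and $u_2(z)<\ell<Mu_2(z)$. Shrink $Q$ so that it misses $C$ and $Mu_2>\ell$ on $Q\cap A$. Then $u_2>\ell$ on $Q\cap S^\circ$. As above, the minimum points $y_n$ of $u_2+n\phi$ on $Q\setminus S^\circ$ tend to $z$ and satisfy $u_2(y_n)\le u_2(z)<\ell$. For large $n$ they are local minima relative to $\Om$ at which the differential inequality holds. Thus $\la\ell\ge\la u_2(y_n)\ge n\rho\xi_0$, which is again false for large $n$.
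\end{proof}

In particular, (QVI) has at most one solution in $E_{\la/F}$, and so at most one in $E$. We close the section with two remarks on the function class.

\begin{remark}
The growth condition is optimal. Take $\Om=\R$, $S=\emptyset$, $f\equiv F$ and $K\equiv0$. Then both $0$ and $e^{\la x/F}$ solve (QVI).
\end{remark}

\begin{remark}\label{rem:bdd}
The boundedness of $u_1e^{-\eta|x|}$ is not written in the definition of $E_\eta$ in \cite{BDR}, but it is asserted and used in Step 1 of the proof there. It cannot be omitted. For $i\ge0$ take
\[
\Om_i=[-2,2],\qquad A_i=\{1\le|x|\le2\},\qquad C_i=\emptyset,\qquad D_i=\{1/2\}.
\]
Let $g$ send $A_i$ to $D_{i+1}$, and let $\la=1$, $K=0$ and $C_a=1$. Let $f$ be odd, equal to $x$ on $[0,1]$ and to $3-2x$ on $[1,2]$. For each $\gamma\ge0$, the function equal to $(2+\gamma2^i)\min\{|x|,1\}$ on $\Om_i$ satisfies $u=Mu$ on $A$ and $u-xu'=0$ in the viscosity sense on $(-1,1)$. These are distinct nonnegative continuous solutions, and the condition as $|x|\to\infty$ is vacuous.
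\end{remark}

\section{Uniqueness - Finite Horizon Problem}

Now let $f$ and $K$ depend also on $t\in[0,T]$. We replace (A4), (A5) and (C1) by the following.

\begin{description}
\item[(A4)$'$] The field $f$ is continuous, locally Lipschitz in $x$ uniformly in $(t,a)$, and satisfies $|f|\le F(1+|x|)$.
\item[(A5)$'$] The inequality in (A5) holds for every $t$.
\item[(C1)$'$] The cost $K$ is nonnegative and continuous in $(t,x,a)$.
\end{description}

The differential expression becomes $-u_t+H(t,x,\nabla_xu)$, and $M,N$ act on $u(t,\cdot)$. We call the resulting problem (QVI-T). It is (QVI) on $(0,T)\times\Om$, with $\la=0$, with the field $\hat f=(1,f)$, with jump sets $(0,T)\times A$ and $(0,T)\times C$, and with jumps that preserve $t$. Sub and supersolutions are defined accordingly.

\begin{theorem}\label{finite}
Assume {\rm(A1)--(A3)}, {\rm(A4)$'$}, {\rm(A5)$'$}, {\rm(A6)}, {\rm(A7)}, {\rm(C1)$'$} and {\rm(C2)}. Let $u_1$ be a subsolution and $u_2$ a supersolution of {\rm(QVI-T)}. Suppose that, for each $r>0$, both are bounded on $(0,T)\times\{|x|\le r\}$ and
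\begin{equation}\label{term}
\limsup_{t\to T}\ \sup_{|x|\le r}\,(u_1-u_2)(t,x)\le0.
\end{equation}
If $Nu_2$ is l.s.c., or if $u_1$ is continuous, then $u_1\le u_2$ in $(0,T)\times\Om$.
\end{theorem}

The first alternative is invoked in the proof of \cite[Theorem 5.1]{BDR}. It always holds when $D$ meets only finitely many components, since $D$ is then compact. The second alternative covers continuous solutions for any number of components.

\begin{proof}
For the reasons given in Section 2, $Ju_1$ is u.s.c.\ and $Mu_2$ is l.s.c.\ in $(t,x)$. Property \eqref{ball} and transversality hold in space-time with the normal $(0,\zeta)$. The proof of Lemma \ref{bdry} is local, allows $\la=0$, and does not involve $Nu_2$. So that lemma remains valid, and we can go through the three steps of Section 3.

\medskip\noindent{\bf Step 1.} Adding the same constant to $u_1$ and $u_2$, we may assume $u_1\ge0$. Let
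\[
\xi(x)=\log\bigl(1+\max\{|x|-R,0\}^2\bigr).
\]
This function is $C^1$, vanishes on $D$, and satisfies $(1+|x|)|\nabla\xi|\le R+3$. For $\theta>F(R+3)$ define
\[
\chi(t,x)=\frac1{\theta t-\xi(x)}\qquad\text{on}\qquad O=\{(t,x)\in(0,T)\times\Om:\ \xi(x)<\theta t\}.
\]
Then $\hat f\cdot\nabla_{t,x}\chi=\chi^2(f\cdot\nabla\xi-\theta)<0$. A jump from a point of $O$ lands in $O$ and does not increase $\chi$. Thus \eqref{chi} holds in $O$ with $\la=0$.

Define $w=\mu u_1-u_2-\eps\chi$ on $O$ as before. Since $|x|$ is bounded on $O$, so is $\mu u_1-u_2$, and $m=\sup_Ow$ is finite. Suppose that $m>0$. On the set $\{w\ge m/2\}$ the function $\chi$ is bounded and $u_1-u_2\ge m/2$. With \eqref{term}, this gives $\delta>0$ such that, on that set,
\[
\theta t-\xi(x)\ge\delta,\qquad t\le T-\delta.
\]
In each component these inequalities define a compact subset of $O$. So $w$ attains its supremum on every component where that supremum exceeds $m/2$. We can therefore choose such a maximum point $z\in O$ satisfying \eqref{z}.

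\medskip\noindent{\bf Step 2.} This step used only \eqref{chi}, \eqref{z} and Lemma \ref{bdry}. It is unchanged, and gives \eqref{jump} at the points of $O$ that lie in the jump sets.

\medskip\noindent{\bf Step 3.} Take a closed space-time ball $B\subset O$, centred at $z$ and disjoint from $(0,T)\times A$. As $f$ need not be Lipschitz in $t$, we penalize time more strongly. Choose $0<\delta_n\le1/n$ such that $|f(t,x,a)-f(s,x,a)|\le1/n$ whenever $(t,x)\in B$, $a\in U$ and $|t-s|\le\delta_n$. Double both variables, with the penalty
\[
P_n=n|x-y|^2+|t-s|^2/\delta_n^2 .
\]
By Lemma \ref{pen}, the maximum points $(t_n,x_n)$ and $(s_n,y_n)$ tend to $z$, and $P_n\to0$ along them. In particular $|t_n-s_n|\le\delta_n$ for large $n$. As before, $u_1(t_n,x_n)\to u_1(z)$ and $u_2(s_n,y_n)\to u_2(z)$.

If $Nu_2$ is l.s.c., then \eqref{nojump} holds at $(s_n,y_n)$ for the same reason as before. If instead $u_1$ is continuous, then $w(s_n,y_n)\to w(z)$, and \eqref{nojump} follows from \eqref{jump} and \eqref{z}. So both differential inequalities apply, now with
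\[
p_n=\bigl(2(t_n-s_n)/\delta_n^2,\ 2n(x_n-y_n)\bigr).
\]
The time component of $\hat f$ is constant. Hence, with a local Lipschitz constant $L$, the estimate \eqref{lip} becomes
\[
\bigl|\bigl(\hat f(t_n,x_n,a_n)-\hat f(s_n,y_n,a_n)\bigr)\cdot p_n\bigr|\le2Ln|x_n-y_n|^2+2|x_n-y_n|\to0.
\]
Subtracting the two inequalities and passing to the limit gives
\[
0\le\eps\max_{a\in U}\hat f(z,a)\cdot\nabla_{t,x}\chi(z)<0.
\]
This contradiction shows that $w\le0$ in $O$. Letting $\eps\to0$ gives $u_1\le u_2$ in $O$, and these sets exhaust $(0,T)\times\Om$ as $\theta\to\infty$.
\end{proof}

\begin{remark}\label{rem:lsc}
If both alternatives are dropped, comparison can fail. Take $T=2$, $\Om_i=\R$ for $i\ge0$, $f=1$, $K=0$, $A=\emptyset$, $C=\Om_0$ and $C_c=1$. Let $D_0=\emptyset$ and $D_i=\{0\}$ for $i\ge1$. Put
\[
\psi(t)=\begin{cases}-\min\{1,\sqrt{1-t}\}&t<1,\\ 1&t\ge1,\end{cases}
\qquad\psi_i(t)=i\int_t^{t+1/i}\psi(s)\,ds.
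\]
The $\psi_i$ are continuous and uniformly bounded. Since $\psi$ is nondecreasing and right continuous, $\inf_i\psi_i=\psi$.

On $\Om_i$, $i\ge1$, let $u_1=u_2=\psi_i(t-x)$, which solves $-u_t-u_x=0$. Then $Nu_1=Nu_2=1+\psi(t)$. On $\Om_0$ let $u_1=1+\psi(t)$. This is a subsolution, because it is u.s.c., nondecreasing in $t$, independent of $x$ and equal to $Nu_1$. Let $u_2=u_1$ on $\Om_0$ for $t\ne1$, and let $u_2(1,x)=1$. Then $u_2$ is l.s.c.\ and equals $Nu_2$ for $t\ne1$. At $t=1$ no $C^1$ function touches it from below, since $u_2(1-h,x)=u_2(1,x)-\sqrt h$ for small $h>0$. So $u_2$ is a supersolution. The two functions are bounded and agree for $t>1$, yet $u_1(1,x)=2>1=u_2(1,x)$ on $\Om_0$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Ba} {\sc G. Barles}, {\em Solutions de viscosit\'e des \'equations de Hamilton--Jacobi}, Math\'ematiques et Applications 17, Springer, Paris, 1994.

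\bibitem{BBL} {\sc G. Barles, S. Biton and O. Ley}, {\em Uniqueness for parabolic equations without growth condition and applications to the mean curvature flow in $\R^2$}, J. Differential Equations, 187 (2003), pp.~456--472.

\bibitem{BDR} {\sc G. Barles, S. Dharmatti and M. Ramaswamy}, {\em Unbounded viscosity solutions of hybrid control systems}, ESAIM Control Optim. Calc. Var., 16 (2010), pp.~176--193; arXiv:0802.1988.

\bibitem{BBM} {\sc M. S. Branicky, V. S. Borkar and S. K. Mitter}, {\em A unified framework for hybrid control: model and optimal control theory}, IEEE Trans. Automat. Control, 43 (1998), pp.~31--45.

\bibitem{CIL} {\sc M. G. Crandall, H. Ishii and P.-L. Lions}, {\em User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc., 27 (1992), pp.~1--67.

\bibitem{DR} {\sc S. Dharmatti and M. Ramaswamy}, {\em Hybrid control systems and viscosity solutions}, SIAM J. Control Optim., 44 (2005), pp.~1259--1288.

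\bibitem{Is} {\sc K. Ishii}, {\em Viscosity solutions of nonlinear second order elliptic PDEs associated with impulse control problems}, Funkcial. Ekvac., 36 (1993), pp.~123--141.

\bibitem{Ley} {\sc O. Ley}, {\em Lower-bound gradient estimates for first-order Hamilton--Jacobi equations and applications to the regularity of propagating fronts}, Adv. Differential Equations, 6 (2001), pp.~547--576.

\bibitem{Se} {\sc R. C. Seydel}, {\em General existence and uniqueness of viscosity solutions for impulse control of jump-diffusions}, arXiv:1101.0172.

\end{thebibliography}
\end{document}
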